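\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{1-D Isentropic Euler flows: The vacuum interface of entropy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the gas-vacuum interface $x=b(t)$ in an arbitrary bounded entropy solution of the one-dimensional isentropic Euler system, for any adiabatic exponent $\gamma>1$. No regularity or smallness is assumed, and shocks may accumulate at the interface. With the vacuum on the left we prove that:
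\begin{itemize}
\item the interface is concave, and the flow is continuous at the interface except at countably many times;
\item at almost every time at which the acceleration $g=-b''$ is positive, the sound speed $c$ has Liu's square-root size $c^2\asymp g\,(x-b)$. The upper bound holds in the mean at all small scales, and both bounds hold for the local supremum of $c$ along a sequence of scales.
\end{itemize}
For a class of large data which includes every gas at rest with nondecreasing density, there is a global solution, in general with shocks, that obeys the exact law $c^2/(x-b)\to-(\gamma-1)b''$ at almost every time.

We also show that the dichotomy between immediate motion and a positive waiting time holds for all entropy solutions with power-like data and nonpositive velocity. Examples show that an interface can start to move without developing a physical singularity.
\end{abstract}

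\maketitle
\tableofcontents

\section{Introduction}\label{intro}
When a gas borders on a vacuum, only its own pressure can accelerate the interface. Liu \cite{liu} observed that this calls for a square-root singularity in the sound speed, now known as the ``physical singularity.'' Regular solutions with this behavior exist locally in time. For data that decay to vacuum at another rate, it has been conjectured that the singularity appears by itself, either at once or after a waiting time \cite{ly,jm12}.

Jenssen \cite{je} tested these conjectures on self-similar flows. He found that the physical singularity appears whenever the interface accelerates, and also that a shock can be born at the interface. A general account of vacuum interfaces therefore has to be given for weak solutions. Bounded entropy solutions exist globally for all bounded data. However, as Serre \cite{se} points out, their construction gives no information about the interface.

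In this work we obtain such information from the entropy inequalities alone. First, the interface of every bounded entropy solution is concave, and its velocity controls the adjacent gas pointwise. Second, the square-root law is forced, with constants depending only on $\gamma$, at almost every time of positive acceleration. For general solutions we get the order of magnitude of the singularity, in a sense made precise below, but not a limit. For the large class of ordered flows we get the limit with its exact constant, globally in time and in the presence of shocks.

Section \ref{setup} fixes the class of solutions. The results are stated in Section \ref{results}, together with their interpretation and their relation to earlier work. Section \ref{layers} collects the basic tools and outlines the argument. The two main estimates are proved in Sections \ref{upper} and \ref{lower} and applied to general flows in Section \ref{general}. Ordered flows are treated in Section \ref{ordered}, and power-like data in Section \ref{power}.

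\section{Entropy flows with vacuum}\label{setup}
The density $\rho\ge0$ and the velocity $u$ satisfy
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0,\qquad p=a^2\rho^\gamma,
\end{equation}
where $a>0$ and $\gamma>1$. The sound speed is $c=c(\rho)=\sqrt{p'(\rho)}$, and we set
\[
\ell=\frac2{\gamma-1},\qquad r=\ell c,\qquad z=u-r,\qquad w=u+r,\qquad h=\frac{c^2}{\gamma-1}.
\]
Thus $z,w$ are the Riemann invariants and $h$ is the enthalpy.

\subsection{Entropy solutions}
Let $\nu$ be the probability measure on $(-1,1)$ with density proportional to $(1-s^2)^{(\ell-1)/2}$. Its second moment is $1/(\ell+2)$. The weak entropy pair generated by $\psi:\RR\to\RR$ is (see \cite{lpt})
\[
\eta_\psi=\rho\int\psi(u+rs)\,d\nu(s),\qquad q_\psi=u\eta_\psi+\rho c\int s\,\psi(u+rs)\,d\nu(s).
\]

\begin{definition}
A pair $\rho,u\in L^\infty((0,\infty)\times\RR)$ with $\rho\ge0$ is a \emph{bounded entropy solution} with data $\rho_0,u_0\in L^\infty(\RR)$ if
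\[
\iint(\eta_\psi\varphi_t+q_\psi\varphi_x)\,dx\,dt+\int\eta_\psi(\rho_0,u_0)\varphi(0,x)\,dx\ge0
\]
for all convex $\psi$ and all nonnegative $\varphi\in C_c^1([0,\infty)\times\RR)$.
\end{definition}

Affine $\psi$ give \eqref{euler}. Such solutions exist for all bounded data and all $\gamma>1$ \cite{dp,lpt,lps}. The class is invariant under translations and Galilean transformations. It is also invariant under independent changes of the units of time, length and mass, which only alter $a$. Pointwise statements about $u,z,w$ are meant almost everywhere in the gas $\{\rho>0\}$. The letter $C$ denotes positive constants that depend only on $\gamma$, unless we say otherwise.

\subsection{The interface}
We assume throughout that
\[
\rho_0=0\ \text{ on }(-\infty,0),\qquad \int_0^x\rho_0>0\ \text{ for every }x>0.
\]
Then $\rho=0$ for $x<-\|u\|_\infty t$, and the mass function $m(t,x)=\int_{-\infty}^x\rho\,dx'$ is Lipschitz with $m_x=\rho$ and $m_t=-\rho u$. For $y\ge0$ smaller than the total mass (a standing restriction) we put
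\[
X(t,y)=\inf\{x: m(t,x)>y\},\qquad b(t)=X(t,0).
\]
The curve $x=b(t)$ is the \emph{interface}. Since $|m_t|\le\|u\|_\infty m_x$, each $X(\cdot,y)$ is Lipschitz. The function $X(t,\cdot)$ is increasing and right-continuous. Further vacuum regions to the right of the interface are allowed.

\section{Main results}\label{results}
\subsection{General flows}
We shall see that $b$ is concave. Call $t_0>0$ a \emph{regular time} if
\[
b'(t\pm)=b'(t_0)-g\,(t-t_0)+o(t-t_0)\qquad\text{as }t\to t_0
\]
for some $g=-b''(t_0)\ge0$. Almost every time is regular. At such a time we measure the sound speed at distance $d$ from the interface in two ways:
\begin{align*}
\bar c(d)&=c\Big(\frac1d\int_{b(t_0)}^{b(t_0)+d}\rho(t_0,x)\,dx\Big),\\
S(d)&=\frac1d\,\esssup\big\{c^2(t,x):\ |t-t_0|<\sqrt{d/g},\ \ 0<x-b(t)<d\big\}.
\end{align*}
When $g=0$ we replace $\sqrt{d/g}$ by $\sqrt d$.

\begin{theorem}\label{thm1}
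Let $\gamma>1$. Every bounded entropy solution has the following properties.
\begin{itemize}
\item[(a)] The function $b$ is concave, and in the sense of measures on $(0,\infty)$,
\[
\frac2{y^2}\int_{\{m<y\}}p\,\rho\,dx\ \rightharpoonup\ -b''\qquad\text{as }y\downarrow0.
\]
\item[(b)] For every $t_0>0$,
\[
\esslimsup_{(t,x)\to(t_0,b(t_0))}\big(c+|u-b'(t_0+)|\big)\le C\big(b'(t_0-)-b'(t_0+)\big).
\]
In particular $c\to0$ and $u\to b'$ at the interface, except at countably many times.
\item[(c)] At every regular time, $\limsup_{d\downarrow0}\bar c(d)^2/d\le Cg$.
\item[(d)] At every regular time,
\[
\liminf_{d\downarrow0}S(d)\le Cg\qquad\text{and}\qquad\limsup_{d\downarrow0}S(d)\ge g/C.
\]
If $g>0$, there are $d_k\downarrow0$ with $g/C\le S(d_k)\le Cg$.
\end{itemize}
\end{theorem}

In particular, if $c$ is comparable to $(x-b)^\beta$ near an interface point with $g>0$, then $\beta=\frac12$.

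\begin{remark}
For general entropy solutions we do not know whether $S(d)$ is comparable to $g$ at \emph{all} small scales, or whether $c^2/(x-b)$ has a limit. The proof does give a pointwise upper bound at all small scales in the mass variable; see \eqref{masscale}.
\end{remark}

\subsection{Ordered flows}
For states $U_i=(\rho_i,u_i)$ of positive density we write $U_1\preceq U_2$ if $\rho_1\le\rho_2$ and
\begin{equation}\label{order}
r_1-r_2\le u_1-u_2\le\Psi(\rho_1,\rho_2):=\sqrt{(p_2-p_1)(1/\rho_1-1/\rho_2)}.
\end{equation}
The first inequality says that $z_2\le z_1$. A bounded entropy solution is \emph{ordered} if, for each $t\ge0$, the density is positive on $(b(t),\infty)$ and $U(t,x_1)\preceq U(t,x_2)$ for $b(t)<x_1<x_2$. Ordered data are defined in the same way.

The Cauchy--Schwarz inequality gives $r_2-r_1\le\Psi$, strictly if $\rho_1<\rho_2$. Hence data are ordered whenever $\rho_0>0$, $z_0$ is nonincreasing and $w_0$ is nondecreasing on $x>0$. This covers every gas at rest with nondecreasing density. Near the interface it also covers all data with $u_0$ Lipschitz, $c_0(0)=0$ and $(c_0^2)_x$ bounded below by a positive constant.

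\begin{theorem}\label{thm2}
Let $\gamma>1$. For all bounded ordered data there is a global ordered solution. Every ordered solution satisfies
\begin{equation}\label{exact}
\lim_{x\downarrow b(t)}\frac{h(t,x)}{x-b(t)}=-b''(t)\qquad\text{for almost every }t>0.
\end{equation}
\end{theorem}

\subsection{Power-like data}
As in \cite{je}, we write the initial decay rate as $x^{1-\lambda}$.

\begin{theorem}\label{thm3}
Assume $|u_0|+c_0\le Kx^{1-\lambda}$ on $(0,x_0)$ for some $\lambda<1$. For any bounded entropy solution there is a waiting time $T\in[0,\infty]$ such that $b=0$ up to time $T$ and $b$ is strictly decreasing afterwards.
\begin{itemize}
\item[(a)] If $0<\lambda<1$, then $b(t)\ge-K_1t^{1/\lambda}$ for small $t$. If in addition $u_0\le0$ and $c_0\ge\kappa x^{1-\lambda}$ on $(0,x_0)$ with $\kappa>0$, then $T=0$ and $b(t)\le-K_2t^{1/\lambda}$ for small $t$.
\item[(b)] If $\lambda\le0$, then $T>0$. If in addition $u_0\le0$ on $(0,x_0)$, then $T<\infty$.
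\end{itemize}
Here $K_1,K_2$ are positive constants.
\end{theorem}

Some restriction on $u_0$ is needed to make the interface move \cite{je}. The next result shows that motion alone does not produce a physical singularity. So positivity of $b''$ in absolute value at regular times, as in Theorem \ref{thm1}, cannot be replaced by the assumption that the interface gains speed.

\begin{proposition}\label{example}
For each $\lambda<1$ there is an ordered solution with $u_0=0$ and $c_0(x)/x^{1-\lambda}\to1$ as $x\downarrow0$, whose interface starts to move in finite time, while $c^2/(x-b(t))\to0$ as $x\downarrow b(t)$ for all but countably many $t>0$. The same happens for certain Lipschitz data with $c_0(x)/x$ tending to a positive limit.
\end{proposition}

\subsection{Physical interpretation}
Consider the outermost layer of gas, of mass $y$. Nothing pushes on it from the left, and the rest of the gas pushes it toward the vacuum. Its center of mass therefore moves along a concave path, and so does the interface.

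Seen from the interface, the gas is subject to an apparent gravity $g$. If the gas were at rest in this frame, it would form the hydrostatic atmosphere $h=g(x-b)$. Theorem \ref{thm1} restricts the possible departures from this picture by two mechanisms. A fast wave cannot cross a layer without giving it a comparable impulse, which the interface would register. On the other hand, a layer with too small a sound speed behaves like sticky matter. Once pushed it cannot expand again, so it would collapse onto the interface and acquire infinite density.

In an ordered flow every shock leaves a jump in $b'$ at least as large as its own jump in $z$. Near almost every time the shocks are therefore negligible, and the hydrostatic profile is attained exactly.

\subsection{Connections to other works}
Local well-posedness with a physical singularity is due to Jang and Masmoudi \cite{jm09,jm15} and to Coutand and Shkoller \cite{cs11,cs12}; see Ifrim and Tataru \cite{it} for low regularity. Beyond the self-similar flows of \cite{je}, Jang, Liu and Masmoudi constructed self-similar waiting time solutions \cite{jlm1}, and non-self-similar solutions that follow them up to the first gradient blowup \cite{jlm2}. These works concern regular or special solutions.

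Closest to Theorem \ref{thm1} is Serre's discussion \cite{se}. He includes concavity of the left front, and vanishing of the density at almost every point of it, in a proposed definition of admissible flows. Parts (a) and (b) show that both properties hold automatically for bounded entropy solutions. He also asks for an existence theory that covers both $g=0$ and $g>0$. Theorem \ref{thm2} supplies one for ordered data. The ordering itself, and global existence away from vacuum, go back to Zhang and Guo \cite{zg} and to Smoller and Johnson \cite{sj}. Waves interacting with a vacuum were studied by Liu and Smoller \cite{ls}. The new part of Theorem \ref{thm2} is the law \eqref{exact}. We make no claim about uniqueness.

The entropies used below are those of the kinetic formulation \cite{lpt}. Lemma \ref{inter} is a standard interaction estimate of the type associated with Tartar and Varadhan; cf.\ \cite{gp}. De Giorgi's method was applied to scalar conservation laws by Silvestre \cite{si}, and to \eqref{euler} with $\gamma=3$ by Golding \cite{go}. Here we run it in the mass variable, which lets it reach the vacuum for every $\gamma$. Bounding a solution by the motion of its free boundary is analogous to the Aronson--Caffarelli estimate for the porous medium equation \cite{ac}.

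\section{Mass layers and outline}\label{layers}
\subsection{Test functions and entropies}
Since $\eta=\eta_\psi$ and $q=q_\psi$ are bounded, mollification shows that for $\psi$ convex and $\varphi\ge0$ locally Lipschitz,
\begin{equation}\label{test}
(\varphi\eta)_t+(\varphi q)_x\le\varphi_t\eta+\varphi_xq.
\end{equation}
For affine $\psi$ there is equality, and $\varphi$ may change sign. If $\varphi=f(m)$, the right-hand side is $f'(m)\rho\,(q-u\eta)$.

For $\xi\in\RR$ let $(\eta^\pm_\xi,q^\pm_\xi)$ be generated by the positive part of $\pm(\,\cdot-\xi)$, and write
\[
q_\xi^\pm=u\eta_\xi^\pm\pm j_\xi^\pm.
\]
In the gas, $\eta^+_\xi>0$ exactly when $w>\xi$, and $\eta^-_\xi>0$ exactly when $z<\xi$. We have
\begin{equation}\label{j1}
0\le j_\xi^\pm\le c\,\eta_\xi^\pm,\qquad j_\xi^\pm\le p.
\end{equation}
Indeed $j^+_\xi=\rho c\int s[\psi(u+rs)-\psi(u)]\,d\nu$. The integrand lies in $[0,rs^2]$, and $\rho cr/(\ell+2)=p$. The bound by $c\eta$ follows from $|s|\le1$, and $j^-_\xi$ is treated symmetrically. Moreover,
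\begin{equation}\label{j2}
j^+_\xi\ge r\eta^+_\xi/C\ \text{ if }u\le\xi,\qquad j^-_\xi\ge r\eta^-_\xi/C\ \text{ if }u\ge\xi.
\end{equation}
This is because the quotient $\int s(s-s_0)_+d\nu\big/\int(s-s_0)_+d\nu$ is continuous and positive for $s_0\in[0,1)$, and is at least $s_0$.

\subsection{Layers}
We call $\{m<y\}$ the \emph{layer} of mass $y$. With $f_y(m)=2(y-m)_+/y^2$ we define a weighted center of mass of the layer, and its depth below the interface:
\[
B(t,y)=\int xf_y(m)\rho\,dx=\int_0^yX(t,y')f_y(y')\,dy',\qquad D(t,y)=B(t,y)-b(t).
\]
The function $D(t,\cdot)$ is continuous and nondecreasing, and it tends to $0$ as $y\downarrow0$. The weight $f_y$ gives mass $\frac14$ to $(y/2,y)$, and $X(t,y)-b(t)\ge y/\|\rho\|_\infty$. Hence
\begin{equation}\label{depth}
\tfrac14\big(X(t,y/2)-b(t)\big)\le D(t,y)\le X(t,y)-b(t),\qquad D(t,y)\ge\frac{y}{3\|\rho\|_\infty}.
\end{equation}

\begin{lemma}\label{com}
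We have
\begin{equation}\label{Btt}
B_t=\int uf_y(m)\rho\,dx,\qquad B_{tt}=-\frac2{y^2}\int_{\{m<y\}}p\,\rho\,dx.
\end{equation}
If $\alpha(t)\le u\le\beta(t)$ in $\{m<y\}$ during some time interval, then $\alpha\le X_t(\cdot,y')\le\beta$ a.e.\ in that interval, for each $y'\in[0,y)$.
\end{lemma}

\begin{proof}
For Lipschitz $f$ vanishing on $[y,\infty)$, test the mass equation with $xf(m)$ and the momentum equation with $f(m)$. This gives
\[
\frac d{dt}\int xf(m)\rho\,dx=\int uf(m)\rho\,dx,\qquad\frac d{dt}\int uf(m)\rho\,dx=\int f'(m)p\rho\,dx.
\]
The choice $f=f_y$ yields \eqref{Btt}. For the last claim take $f\ge0$ of integral one, supported in $[y',y'+\delta]$, and let $\delta\downarrow0$.
\end{proof}

By \eqref{Btt} each $B(\cdot,y)$ is concave. As $y\downarrow0$ these equi-Lipschitz functions converge to $b$, hence locally uniformly. So $b$ is concave and $B_{tt}\rightharpoonup b''$, which proves Theorem \ref{thm1}(a). Concavity also gives $B_t(t,y)\to b'(t)$ wherever $b'(t)$ exists.

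\subsection{Two comparison lemmas}
In the next lemma $t_1$ is either $0$ or a Lebesgue point of the map $t\mapsto(\rho,\rho u)(t)\in L^1_{\rm loc}$.

\begin{lemma}\label{tri}
Suppose $|u|+c\le\Lambda$ in $\mathcal T=\{t_1<t<t_2,\ x<x_1-\Lambda(t-t_1)\}$. If $z(t_1,\cdot)\ge\xi$ for $x<x_1$, then $z\ge\xi$ in $\mathcal T$, and $b'(t)\ge\xi$ for a.e.\ $t$ with $(t,b(t))\in\mathcal T$. Likewise, a bound $w\le\xi$ propagates to $\mathcal T$.
\end{lemma}

\begin{proof}
By \eqref{j1}, $|q_\xi^\pm|\le\Lambda\eta_\xi^\pm$ in $\mathcal T$. Take $\varphi=(x_1-x-\Lambda(t-t_1))_+$ in \eqref{test}. Then $\int\varphi\eta^\pm_\xi\,dx$ cannot exceed its value at time $t_1$. The claim about $b'$ follows from Lemma \ref{com}.
\end{proof}

\begin{lemma}\label{inter}
For $i=1,2$ let $E_i\ge0$, $F_i$, $R_i\ge0$ be bounded functions on a time strip, with $\partial_tE_i+\partial_xF_i\le R_i$. Assume that all of them vanish for $x$ near $-\infty$, and that those with $i=2$ vanish for $x$ near $+\infty$. Then $I(t)=\iint_{x<x'}E_1(t,x)E_2(t,x')\,dx\,dx'$ satisfies, in distributions,
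\[
I'\le\int(E_1F_2-E_2F_1)\,dx+\iint_{x<x'}\big(R_1(x)E_2(x')+E_1(x)R_2(x')\big)\,dx\,dx'.
\]
\end{lemma}

\begin{proof}
For smooth functions, differentiate $I$ and integrate the flux terms. In general, mollify in $(t,x)$. This preserves the hypotheses, and the bounded products pass to the limit.
\end{proof}

\subsection{Outline of the argument}
By \eqref{Btt}, the motion of the interface bounds the integral of the pressure over a layer. Section \ref{upper} turns this into a pointwise bound on $z$ and $w$. Large values of $w$ can only leave the layer. Very negative values of $z$ can enter it, but Lemma \ref{inter} shows that the inflow at one level is controlled by the square of the inflow at a previous level.

Section \ref{lower} uses Lemma \ref{inter} differently. If $r\le\eps$ in a layer, it acts as a maximum principle for $w(x')-z(x)$, $x<x'$. This expresses the stickiness of a cold layer and leads to its collapse.

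\section{Bounds on the gas from the interface}\label{upper}
\begin{proposition}\label{harnack}
Let $\omega>0$, $0<4\tau<t_0$ and $\bar u\in\RR$. Assume
\[
|b'(t)-\bar u|\le\omega\quad\text{for a.e.\ }|t-t_0|<4\tau,\qquad D(t_0,y)\le\omega\tau.
\]
Then
\begin{itemize}
\item[(i)] $c\big(y/(\omega\tau)\big)\le C\omega$;
\item[(ii)] $|u-\bar u|+r\le C\omega$ in $\{|t-t_0|<\tau,\ m<y/4\}$.
\end{itemize}
\end{proposition}

\begin{proof}
By the invariances we may take $t_0=0$, $b(0)=\bar u=0$ and $\omega=\tau=y=1$. The constant $a$ is then arbitrary.

\emph{Step 1: integral bounds.} Write $B=B(\cdot,1)$. On $[-4,4]$ we have $B\ge b\ge-4$, and by concavity $B(t)\le2B(0)-B(-t)\le6$. Hence $D(t,1)\le10$ on $[-4,4]$ and $|B_t|\le10$ on $[-3,3]$. By \eqref{depth}, the gas in $\{m<\frac12\}$ lies in an interval of length $40$ contained in $\{|x|\le44\}$. By \eqref{Btt},
\begin{equation}\label{impulse}
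\int_{-3}^3\int_{\{m<1\}}p\rho\,dx\,dt\le10.
\end{equation}
H\"older's inequality gives $\int_{\{m<1/2\}}\rho^{\gamma+1}dx\ge2^{-\gamma-1}40^{-\gamma}$. Therefore $a\le C$, which is (i). It follows that
\begin{equation}\label{dense}
\rho\ge r^\ell/C.
\end{equation}

\emph{Step 2: a cutoff in time that costs nothing.} Let $\zeta^\pm=t\mp(x+m)/100$. In the gas in $\{m<\frac12\}$ we have $|\zeta^\pm-t|<\frac12$. A computation gives
\[
100\,(\zeta^+_t\eta^+_\xi+\zeta^+_xq^+_\xi)=(100-u)\eta^+_\xi-(1+\rho)j^+_\xi.
\]
We claim that this is nonpositive for all $\xi\ge M$, if $M>100$ is large in terms of $\gamma$. This is clear if $u\ge100$ or $w\le\xi$. Otherwise $r>\xi-u$, so $r>100-u$ and $r>M-100$. Then \eqref{j2} and \eqref{dense} give $\rho j^+_\xi\ge r^{\ell+1}\eta^+_\xi/C\ge r\eta^+_\xi$, which proves the claim. In the same way $\zeta^-_t\eta^-_\xi+\zeta^-_xq^-_\xi\le0$ for $\xi\le-M$.

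Put $\chi^+=\one_{\{\zeta^+>-5/2\}}$ and $\chi^-=\one_{\{\zeta^->-3/2\}}$. Approximate these by nondecreasing Lipschitz functions of $\zeta^\pm$ and use \eqref{test}. For Lipschitz $f=f(m)\ge0$ vanishing for $m\ge\frac12$ we obtain
\begin{equation}\label{cut}
(\chi^\pm f\eta_\xi^\pm)_t+(\chi^\pm fq_\xi^\pm)_x\le\pm\chi^\pm f'(m)\rho j_\xi^\pm\qquad\text{whenever }\pm\xi\ge M.
\end{equation}

\emph{Step 3: the bound on $w$.} Use \eqref{cut} with the plus sign, $\xi=M$ and $f=(\frac12-m)_+$. The right-hand side is nonpositive, and $\int\chi^+f\eta^+_M\,dx$ vanishes for $t<-3$. So it vanishes for all $t<4$. Hence
\begin{equation}\label{wbound}
w\le M\qquad\text{in }\{-2<t<4,\ m<\tfrac12\}.
\end{equation}

\emph{Step 4: the bound on $z$.} In the gas in $\{m<\frac12\}$, the function $\chi^-$ vanishes for $t\le-2$ and equals $1$ for $t\ge-1$. For $k\ge0$ set
\[
\xi_k=-M(2-2^{-k}),\qquad y_k=\tfrac14+2^{-k-2},\qquad
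P_k=\int_{-3}^3\int\chi^-\one_{\{m<y_k,\ z<\xi_k\}}\,p\rho\,dx\,dt.
\]
By \eqref{impulse}, $P_0\le10$. Fix $k$ and let $\Delta=2^{-k-2}M$, so that $\xi'=\xi_k-\Delta$ is the midpoint of $\xi_k$ and $\xi_{k+1}$. Let $f$ equal $1$ for $m\le y_{k+1}$ and $0$ for $m\ge y_k$, and be affine in between. Define
\[
(E_1,F_1)=\chi^-f\,(\eta^-_{\xi_k},q^-_{\xi_k}),\qquad(E_2,F_2)=\chi^-f\,(\eta^-_{\xi'},q^-_{\xi'}).
\]
By \eqref{cut} and \eqref{j1}, both pairs satisfy the hypothesis of Lemma \ref{inter} on $(-3,3)$ with
\[
R_1=R_2=2^{k+3}\chi^-\one_{\{m<y_k,\ z<\xi_k\}}\,p\rho.
\]
This source has total integral $A=2^{k+3}P_k$. As $E_i=0$ for $t<-2$, we get $\int E_i\,dx\le A$ for a.e.\ $t$. Since $I\ge0$ and $I$ vanishes initially, Lemma \ref{inter} yields
\begin{equation}\label{quad}
\int_{-3}^3\int(E_2F_1-E_1F_2)\,dx\,dt\le2A^2.
\end{equation}

We now bound the integrand from below. With $\psi_1(s)=(\xi_k-u-rs)_+$ and $\psi_2(s)=(\xi'-u-rs)_+$, it equals
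\[
\chi^-f^2\rho^2c\iint_{s'<s}(s-s')\big[\psi_1(s)\psi_2(s')-\psi_1(s')\psi_2(s)\big]\,d\nu(s)\,d\nu(s').
\]
Let $s_0=(\xi'-u)/r$. If $s\ge s_0$, then $\psi_2(s)=0$ and the bracket is nonnegative. If $s<s_0$, the bracket equals $\Delta\,r(s-s')$. Therefore
\[
E_2F_1-E_1F_2\ge\frac{\Delta}{C}\,\chi^-f^2p\rho\iint_{s'<s<s_0}(s-s')^2\,d\nu\,d\nu\ge0.
\]
Suppose that $\chi^-f\ne0$ and $z<\xi_{k+1}$. Then $e:=\xi'-z\ge\Delta$, and \eqref{wbound} gives $2r=w-z\le3M+e$. Thus
\[
1+s_0=\frac er\ge\frac{2\Delta}{3M+\Delta}\ge2^{-k-3}.
\]
The last double integral is then at least $2^{-k(\ell+3)}/C$. Inserting this in \eqref{quad} gives
\[
P_{k+1}\le\frac CM\,2^{k(\ell+6)}P_k^2.
\]
Fix $M$ so large that also $10\,C\,2^{\ell+6}\le M$. By induction $P_k\le10\cdot2^{-k(\ell+6)}$, so $P_k\to0$. Hence $z\ge-2M$ in $\{|t|<1,\ m<\frac14\}$. Together with \eqref{wbound} this proves (ii).
\end{proof}

\section{Collapse of cold layers}\label{lower}
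The next result is stated after a shift of time, for a solution defined on an open time interval containing $[-4,L+1]$.

\begin{proposition}\label{collapse}
There is $L>1$, depending only on $\gamma$, with the following property. Let $\eps=L^{-2}$ and assume
\begin{gather*}
|b'(t)+t|\le\eps\quad\text{for a.e.\ }t\in(-4,L+1),\qquad D(0,y)\le1,\\
r\le\eps\quad\text{in }\{0<t<L,\ 0<x-b(t)<L^3\}.
\end{gather*}
Then $D(7L/8,\,y/16)\le1/64$.
\end{proposition}

\begin{proof}
All constants below are independent of $L$, which we take large. Let $b(0)=0$. By concavity,
\[
B(t,y)\le B(0,y)+t\big(B(0,y)-B(-1,y)\big)\le1+2t\qquad(t\ge0).
\]
So $D(t,y)\le C(1+t^2)$ on $[0,L]$. By \eqref{depth}, the gas in $\Omega=\{m<y/4\}$ stays within distance $L^3$ of the interface. Hence $r\le\eps$ in $\Omega$ for $0<t<L$. Proposition \ref{harnack}, with $\tau=1$ and $\omega=5$, gives $M=M(\gamma)>0$ such that $z\ge-M$ in $\Omega$ for $|t|<1$.

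\emph{Step 1: a two-point maximum principle.} For $\xi\le-M$ apply Lemma \ref{inter} to
\[
(E_1,F_1)=(\eta^-_\xi,q^-_\xi),\qquad(E_2,F_2)=(y/4-m)_+\,(\eta^+_{\xi+2\eps},q^+_{\xi+2\eps}).
\]
By \eqref{test} and \eqref{j1} we may take $R_1=R_2=0$. No state in $\Omega$ has both $z<\xi$ and $w>\xi+2\eps$, so $E_1F_2-E_2F_1=0$. Thus $I$ is nonincreasing on $(0,L)$. It vanishes for $t<1$, hence for a.e.\ $t<L$. Letting $\xi$ run through the rationals, we find that for a.e.\ $t\in(0,L)$ and a.e.\ pair $x<x'$ of gas points in $\Omega$,
\begin{equation}\label{twopoint}
z(t,x)<-M\quad\Longrightarrow\quad w(t,x')\le z(t,x)+2\eps.
\end{equation}

\emph{Step 2: the layer cannot expand.} Let $t_1=M+1$, so that $b'+2\eps<-M$ on $(t_1,L)$. The number $B_t(t,y')$ is an average of $u$ over $\{m<y'\}$, and it tends to $b'(t)$ as $y'\downarrow0$. So for each $\delta>0$, every layer contains a set of positive mass on which $z<b'(t)+\delta$. For a.e.\ $t\in(t_1,L)$, \eqref{twopoint} now gives
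\begin{equation}\label{wsmall}
w\le b'(t)+2\eps\qquad\text{in }\Omega.
\end{equation}
In particular $z<-M$ throughout $\Omega$. The conclusion of \eqref{twopoint} therefore holds for a.e.\ pair $x<x'$ in $\Omega$.

\emph{Step 3: the layer moves with the interface.} Write $B,D$ for $B(\cdot,y/4),D(\cdot,y/4)$, and set
\[
N(t)=b'(t)+2\eps-B_t(t)=\int\big(b'(t)+2\eps-u\big)f_{y/4}(m)\rho\,dx.
\]
By \eqref{wsmall} the integrand is nonnegative for $t\in(t_1,L)$. Since $D_t=2\eps-N$ and $D(t_1)\le C$, we obtain
\[
D\le C\ \text{ on }[t_1,L],\qquad\int_{t_1}^LN\,dt\le C.
\]
Concavity gives $B_t(t)\ge B(t+1)-B(t)\ge b(t+1)-b(t)-D(t)\ge b'(t)-C$. So $N\le C$ on $(t_1,L)$.

The region $y/8<m<y/4$ has weight $\frac14$. It therefore contains a set of positive mass on which $w\ge u\ge b'+2\eps-4N$. By Step 2,
\begin{equation}\label{zlarge}
z\ge b'(t)-4N(t)\qquad\text{in }\{m<y/8\},\text{ for a.e.\ }t\in(t_1,L).
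\end{equation}
For $L>4t_1$ we can choose $t_*\in(L/4,L/2)$ such that $N(t_*)\le C/L$, \eqref{zlarge} holds at $t_*$, and Lemma \ref{tri} may be started at $t_*$.

\emph{Step 4: the layer is thin.} Pass to the frame moving with velocity $b'(t_*)$. By \eqref{wsmall}, \eqref{zlarge} and $N\le C$, there is $\Lambda=\Lambda(\gamma)$ with $|u|+c\le\Lambda$ in $\{m<y/8\}$ for $t_*<t<t_*+1$. Put $x_1=X(t_*,y/16)$ and $d=x_1-b(t_*)$. By Lemma \ref{com}, the region
\[
\mathcal T=\{t_*<t<t_*+1,\ x<x_1-\Lambda(t-t_*)\}
\]
lies in $\{m\le y/16\}$. It contains the interface for $0<t-t_*<\theta:=\min\{1,d/(2\Lambda)\}$. For a.e.\ such $t$, Lemma \ref{tri} gives $b'(t)\ge b'(t_*)-4N(t_*)$. By hypothesis, however, $b'(t)\le b'(t_*)-(t-t_*)+2\eps$. Hence $\theta\le4N(t_*)+2\eps\le C/L$, and for large $L$ this means $d\le C/L$.

By \eqref{wsmall} and Lemma \ref{com}, the distance $X(t,y/16)-b(t)$ grows at a rate of at most $2\eps$ after time $t_*$. So
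\[
D(7L/8,y/16)\le C/L+2\eps L\le C/L,
\]
which is at most $1/64$ when $L$ is large.
\end{proof}

\section{Resolution for general flows}\label{general}
Part (a) of Theorem \ref{thm1} was proved in Section \ref{layers}. We turn to the other parts.

\subsection{Continuity at the interface}
Let $\omega>b'(t_0-)-b'(t_0+)$ and $\bar u=b'(t_0+)$. Choose $\tau$ so small that $|b'-\bar u|\le\omega$ for $|t-t_0|<4\tau$. Then choose $y>0$ so small that $D(t_0,y)\le\omega\tau$. The region in Proposition \ref{harnack}(ii) is a neighborhood of $(t_0,b(t_0))$, because $m$ is continuous. This proves (b). A monotone function has at most countably many jumps.

\subsection{Upper bounds at a regular time}
Let $t_0$ be regular and fix any $G>g$. For small $\tau$, the first hypothesis of Proposition \ref{harnack} holds with $\bar u=b'(t_0)$ and $\omega=4G\tau$.

Given a small $d$, take $y=m(t_0,b(t_0)+d)$ and $4G\tau^2=d$. Then $D(t_0,y)\le d=\omega\tau$, and Proposition \ref{harnack}(i) gives $\bar c(d)^2\le CGd$. Letting $G\downarrow g$ proves (c).

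Next, given a small $y$, define $\tau$ by $4G\tau^2=D(t_0,y)$. Proposition \ref{harnack}(ii) gives
\begin{equation}\label{masscale}
c^2+|u-b'(t_0)|^2\le CG\,D(t_0,y)\qquad\text{in }\{|t-t_0|<\tau,\ m<y/4\}.
\end{equation}
There are arbitrarily small $y$ with $D(t_0,y/8)\ge D(t_0,y)/16$. Otherwise $D(t_0,8^{-k}y)=O(16^{-k})$, contrary to \eqref{depth}. For such $y$ we have $X(t_0,y/8)-b(t_0)\ge G\tau^2/4$. By \eqref{masscale} and Lemma \ref{com}, this distance changes at a rate of at most $CG\tau$. It therefore remains above $G\tau^2/8$ for $|t-t_0|<\tau/C$. Thus, for arbitrarily small $\tau$,
\[
c^2\le CG^2\tau^2\qquad\text{in }\{|t-t_0|<\tau/C,\ \ 0<x-b(t)<G\tau^2/8\}.
\]
If $g>0$ take $G=2g$, and if $g=0$ take any $G\in(0,1]$. In both cases this region contains the one defining $S(d)$, for $d=G\tau^2/C'$ with a suitable $C'=C'(\gamma)$. Hence $\liminf S\le CG$, which gives the first inequality in (d).

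\subsection{The lower bound}
We may assume $g>0$, and after rescaling $g=1$. Shift $t_0$ to $0$. Let $L$ be as in Proposition \ref{collapse}, and suppose that $S(d)\le\ell^{-2}L^{-7}$ for all small $d$. Taking $d=L^3\tau^2$, we get
\[
r\le L^{-2}\tau\qquad\text{in }\{|t|<L\tau,\ 0<x-b(t)<L^3\tau^2\}.
\]
Move the origin of time to $-L\tau$, pass to the frame of velocity $b'(0)+L\tau$, and use $\tau$ and $\tau^2$ as units of time and length. For small $\tau$ the hypothesis on $b'$ in Proposition \ref{collapse} holds, because the original time $0$ is regular. In the original variables the proposition states that
\[
D(-L\tau,y)\le\tau^2\quad\Longrightarrow\quad D(-L\tau/8,\,y/16)\le(\tau/8)^2.
\]
Fix a small $\tau$, and then $y>0$ for which the premise holds. Iteration gives $D(-8^{-k}L\tau,16^{-k}y)\le64^{-k}\tau^2$ for all $k$. This contradicts the last inequality in \eqref{depth}. Hence $\limsup S\ge\ell^{-2}L^{-7}g$.

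Finally, $dS(d)$ is nondecreasing, so $S(d')\le2S(d)$ for $d/2\le d'\le d$. Let $C\ge1$ be a constant for which both inequalities in (d) hold, and start from an arbitrarily small $d$ with $S(d)\le2Cg$. The sequence $S(2^{-k}d)$ has upper limit at least $g/(2C)$, and it at most doubles at each step. Its first term exceeding $g/(4C)$ is therefore at most $2Cg$. This completes the proof of Theorem \ref{thm1}.\qed

\section{Resolution for ordered flows}\label{ordered}
\subsection{Existence}
We recall the argument of \cite{zg,sj} and then pass to the vacuum. For $\rho_1\le\rho_2\le\rho_3$ the Cauchy--Schwarz inequality gives $\Psi(\rho_1,\rho_2)+\Psi(\rho_2,\rho_3)\le\Psi(\rho_1,\rho_3)$. So $\preceq$ is transitive.

Let $U_1\preceq U_2$. On the 1-shock curve from $U_1$ we have $z_1-z=\Psi(\rho_1,\rho)+r-r_1$, which increases with $\rho\ge\rho_1$. By \eqref{order}, this curve reaches $z=z_2$ at a density in $[\rho_1,\rho_2]$. The Riemann problem is thus solved by a 1-shock followed by a 2-rarefaction, and its solution is ordered.

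Consider bounded data that are ordered on all of $\RR$ and have $\inf\rho_0>0$. By transitivity, the approximations in Glimm's scheme \cite{gl} are ordered. Their values of $r$ and $z$ are monotone in $x$ and lie between those of the two far-field states. So the total variation is uniformly bounded, and Glimm's compactness and consistency argument gives a global ordered solution. It satisfies all our entropy inequalities, because each $\eta_\psi$ with $\psi$ convex is convex in $(\rho,\rho u)$ \cite{lpt} and is therefore dissipated by the shocks \cite{da}.

Now take ordered data with vacuum. On $x<\delta$, replace them by the constant state with $z=z_0(\delta)$ and density $\min\{\delta,\rho_0(\delta)\}$. The new data are ordered on $\RR$. The resulting solutions have $r$ and $z$ monotone and uniformly bounded. Hence $(\rho,\rho u)$ has uniformly bounded variation in $x$ and is equi-Lipschitz in $t$ with values in $L^1_{\rm loc}$. As $\delta\downarrow0$, a subsequence converges in $L^1_{\rm loc}$, locally uniformly in $t\ge0$. The limit is a bounded entropy solution with $\rho(t,\cdot)$ nondecreasing, and it is ordered.

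\subsection{Shocks leave jumps in $b'$}
Consider any ordered solution. It is continuous in $t$ with values in $L^1_{\rm loc}$, by the bound on its variation. The density is positive and monotone, so $(t,x)\mapsto(t,m)$ is locally bi-Lipschitz in the gas. In the variables $(t,y)\in(0,\infty)^2$, with $v=1/\rho$,
\begin{equation}\label{lagr}
v_t=u_y,\qquad u_t+p_y=0.
\end{equation}
Thus $u,v\in BV_{\rm loc}$. By Theorem \ref{thm1}(b),
\begin{equation}\label{trace}
z(t,0+)=w(t,0+)=b'(t)\qquad\text{whenever $b'$ is continuous at $t$.}
\end{equation}

At a jump, the Rankine--Hugoniot relations give $[u]=\pm\Psi$, where $[\,\cdot\,]$ is the right value minus the left value. The ordering gives $[u]\le[r]<\Psi$, so $[u]=-\Psi$. Every jump is therefore a 1-shock. Its speed is $-\sigma$, where $\sigma=\sqrt{-[p]/[v]}$ lies between the two values of $\rho c$. Away from jumps put $\sigma=\rho c$. The chain rule in $BV$ \cite{afp} gives
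\begin{equation}\label{ztrans}
\partial_t\phi(z)=\sigma\,\partial_y\phi(z)\qquad\text{as measures, for }\phi\in C^1(\RR).
\end{equation}
For a.e.\ $t$, the function $\sigma(t,\cdot)$ is positive, bounded and nondecreasing. Let $z_\infty=\inf z_0$. Then $z\ge z_\infty$ by Lemma \ref{tri}.

\begin{lemma}\label{gap}
Let $J\subset(z_\infty,\infty)$ be an open interval that $z(t_1,\cdot)$ omits a.e. Then $z(t,\cdot)$ omits $J$ a.e.\ for every $t\ge t_1$. Moreover $b'(t)\notin J$ at every continuity point $t>t_1$ of $b'$.
\end{lemma}

\begin{proof}
Let $\phi\in C^1_c(J)$ be nonnegative, first nondecreasing and then nonincreasing. By \eqref{ztrans}, $z$ is nonincreasing in $t$. So $\phi(z)$ vanishes for large $y$, uniformly in $t$.

Since $z(t,\cdot)$ is monotone, there is $y_0\ge0$ such that the measure $d\mu=\partial_y\phi(z(t,\cdot))$ is nonnegative on $y<y_0$ and nonpositive on $y>y_0$. Its total mass is $-\phi(z(t,0+))\le0$. With $\sigma_0=\sigma(t,y_0)$, or $\sigma_0=0$ if $y_0=0$, we get
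\[
\frac d{dt}\int_0^\infty\phi(z)\,dy=\int(\sigma-\sigma_0)\,d\mu+\sigma_0\int d\mu\le0.
\]
This proves the first claim, and the second follows from \eqref{trace}.
\end{proof}

Let $\Gamma$ be the complement of the closure of the set of values that $b'$ takes at its continuity points. Let $t$ be such a point. Each jump interval $(z(t,y+),z(t,y-))$ lies below $b'(t)$. It is omitted by $b'$ before time $t$ by monotonicity, and after time $t$ by Lemma \ref{gap}. Thus
\begin{equation}\label{jumps}
\text{the jump intervals of $z(t,\cdot)$ are disjoint subsets of $\Gamma$.}
\end{equation}

By \eqref{order}, $w_2-w_1\ge r_2-r_1-\Psi$. The right-hand side is $o(r_2-r_1)$ for nearby states of positive density. By differentiation of measures, the non-atomic part of $\partial_yw(t,\cdot)$ is nonnegative. At jumps $[w]\ge[z]$. From \eqref{trace} and \eqref{jumps} we conclude that $w\ge b'(t)-|\Gamma\cap(z,b'(t))|$, that is,
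\begin{equation}\label{rlow}
2r\ge b'(t)-z-|\Gamma\cap(z,b'(t))|.
\end{equation}

\subsection{Rescaling at a typical time}
Since $\rho$ is monotone, $c(t_0,b(t_0)+d)\le C\bar c(2d)$. So Theorem \ref{thm1}(c) gives \eqref{exact} at every regular time with $g=0$.

It remains to consider regular times $t_0$ with $g>0$. After discarding a null set, we may assume that the atomic part of the measure $b''$ has density zero at $t_0$. Normalize so that $t_0=b(0)=b'(0)=0$ and $g=1$. Near $0$, the set $\Gamma$ is the union of the jump intervals of $b'$. Hence
\begin{equation}\label{thin}
|\Gamma\cap(-s,s)|=o(s)\qquad\text{as }s\downarrow0.
\end{equation}
Consider the rescaled solutions $\tau^{-\ell}\rho(\tau t,\tau^2x)$, $\tau^{-1}u(\tau t,\tau^2x)$ as $\tau\downarrow0$. We keep the same notation for them. Their interfaces satisfy $b'(t)=-t+o(1)$, locally uniformly.

We claim that on any compact set of $(t,d)\in\RR\times(0,\infty)$, for small $\tau$ and a.e.\ $t$,
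\begin{equation}\label{warm}
\sqrt d/C\le r\le C\sqrt d,\qquad|u+t|\le C\sqrt d\qquad\text{at }x=b(t)+d.
\end{equation}
Apply Proposition \ref{harnack}(i) at time $t$, with time scale $\sqrt d$, $\bar u=-t$, $\omega=5\sqrt d$ and $y=m(t,b(t)+2d)$. Since $y\ge d\,\rho(t,b(t)+d)$, we get $r\le C\sqrt d$.

By Theorem \ref{thm1}(b), the unscaled value of $z$ at the points in question tends to zero. So \eqref{rlow} and \eqref{thin} give $2r\ge-t-z-o(1)(1+|z|)$. As $z\le b'(t)$, it follows that $z$ is bounded and that
\begin{equation}\label{zr}
-o(1)\le-t-z\le2r+o(1).
\end{equation}
This proves the upper bounds in \eqref{warm}.

By monotonicity, these bounds give $|u+t|+c\le C\sqrt d$ within distance $3d$ of the interface, during the time interval $(t,t+\sqrt d)$. Apply Lemma \ref{tri} in the frame of velocity $-t$, with $t_1=t$, $x_1=b(t)+d$ and $\xi=z(t,x_1)$. It shows that $b'\ge\xi$ on $(t,t+\sqrt d/C)$. Therefore $-t-\xi\ge\sqrt d/C-o(1)$, and \eqref{zr} gives the lower bound in \eqref{warm}.

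From now on constants may also depend on $a$. By \eqref{warm} and monotonicity, $m(t,b(t)+d)$ is comparable to $d^{\gamma/(\gamma-1)}$. Thus, on any compact set of $(t,y)\in\RR\times(0,\infty)$ and for small $\tau$,
\begin{equation}\label{warmlagr}
y/C\le p\le Cy,\qquad(u+t)^2\le Cy^{1-1/\gamma}.
\end{equation}
By monotonicity and \eqref{lagr}, every sequence $\tau\downarrow0$ has a subsequence along which the solutions converge in $L^1_{\rm loc}(0,\infty)$, locally uniformly in $t$. The limit satisfies \eqref{lagr} and \eqref{warmlagr} on $\RR\times(0,\infty)$. It also satisfies
\begin{equation}\label{bern}
(u^2/2-h)_y=(uv)_t.
\end{equation}
Indeed, before passing to the limit, the difference of the two sides is a measure carried by the shocks, by the chain rule and $dh=v\,dp$. On a compact set its mass is at most a constant times $\int\sum|[z]|\,dt$, because $|[u]|+|[r]|=|[z]|$ at a 1-shock. This tends to zero by \eqref{jumps} and \eqref{thin}.

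\subsection{The limit is hydrostatic}
Let $\mathsf v(p)$ and $\mathsf h(p)$ denote $v$ and $h$ as functions of the pressure. Then $\mathsf h'=\mathsf v$, and $\mathsf v$ is convex and decreasing. For the limit solution put $\tilde u=u+t$ and
\[
e=\tfrac12\tilde u^2+\mathsf h(y)+\mathsf v(y)(p-y)-\mathsf h(p),\qquad Q=\tilde u\,\big(\mathsf v(p)-\mathsf v(y)\big).
\]
Equations \eqref{lagr} and \eqref{bern} give $p_y=1-\tilde u_t$ and $(\tilde u^2/2-h)_y=(\tilde uv)_t-v$. Hence, in distributions,
\[
e_y-Q_t=-\big[\mathsf v(p)-\mathsf v(y)-\mathsf v'(y)(p-y)\big]\le0.
\]
By \eqref{warmlagr}, $e$ is comparable to $\tilde u^2+|\mathsf v'(y)|(p-y)^2$. Consequently
\[
0\le e\le Cy^{1-1/\gamma},\qquad|Q|\le\Theta'(y)\,e,\qquad\text{where }\Theta(y)=Cy^{(\gamma-1)/(2\gamma)}.
\]
For any $R>0$, the function
\[
y\mapsto\int e(t,y)\big(R-|t|-\Theta(y)\big)_+dt
\]
is therefore nonincreasing. It is nonnegative and tends to $0$ as $y\downarrow0$. So $e\equiv0$, which means $u=-t$ and $p=y$.

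The limit does not depend on the subsequence. At $t=0$ the rescaled pressures are monotone and converge in $L^1_{\rm loc}$ to a continuous function, so they converge pointwise. For the unscaled solution this says that $p(0,y)/y\to1$ as $y\downarrow0$. Then
\[
X(0,y)-b(0)=\int_0^y\mathsf v(p(0,y'))\,dy'=(1+o(1))\,\mathsf h(y)=(1+o(1))\,h(0,y).
\]
This is \eqref{exact} with $g=1$, and Theorem \ref{thm2} is proved.\qed

\section{Resolution for power-like data}\label{power}
\subsection{Proof of Theorem \ref{thm3}}
Concavity gives $b(t)\le B(t,y)\le B(0,y)+tB_t(0,y)$. The right-hand side tends to $0$ as $y\downarrow0$, by the assumption on $u_0$. So $b\le0=b(0)$, and the existence of $T$ follows from the concavity of $b$.

For the lower bounds on $b$ we may assume $0\le\lambda<1$, since the hypothesis with $\lambda<0$ implies the one with $\lambda=0$. Put
\[
x_k=2^{-k}x_0,\qquad\Lambda_k=Ax_k^{1-\lambda},\qquad T_k=x_k/\Lambda_{k-2}.
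\]
Here $A\ge CK$ is so large that $|u|+c\le\Lambda_{-1}$ everywhere. The numbers $T_k=x_k^\lambda/(4^{1-\lambda}A)$ are nonincreasing, and the regions
\[
\mathcal T_k=\{0<t<T_k,\ x<x_k-\Lambda_{k-1}t\},\qquad k\ge0,
\]
are nested. If $|u|+c\le\Lambda_{k-1}$ in $\mathcal T_k$, Lemma \ref{tri} bounds $|z|$ and $|w|$ there by $CKx_k^{1-\lambda}$. This gives $|u|+c\le\Lambda_k$ in $\mathcal T_k$, and by induction the bound holds for all $k$.

The interface lies in $\mathcal T_k$ for $0<t<T_k$, since $b\le0$. Hence $b(t)\ge-\Lambda_kt$ for $t\le T_k$. If $\lambda=0$, then $T_k$ does not depend on $k$, and letting $k\to\infty$ gives $T>0$. If $\lambda>0$, taking the largest $k$ with $T_k\ge t$ gives $b(t)\ge-K_1t^{1/\lambda}$.

Now assume $u_0\le0$ on $(0,x_0)$. For small $y$ we have $B_t(0,y)\le0$. By \eqref{Btt}, $B(\cdot,y)$ is concave and not affine, so it tends to $-\infty$. Hence $T<\infty$.

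Finally, let $0<\lambda<1$ and assume also $c_0\ge\kappa x^{1-\lambda}$. Fix a small $t$ and put $\beta=-b(t)$. Take $x\in(\beta,x_0)$ and $y=m(0,x)$. For $s\le t$ we have $B(s,y)\le B(0,y)\le x$, so $D(s,y)\le2x$. By concavity, $|b'|\le4\beta/t$ on $(t/4,3t/4)$. Proposition \ref{harnack}(i), with $t_0=t/2$, $\tau=t/16$, $\bar u=0$ and $\omega=32x/t$, gives
\[
\kappa x^{1-\lambda}/C_\lambda\le c\big(y/(2x)\big)\le Cx/t,
\]
where $C_\lambda$ depends on $\gamma$ and $\lambda$. Letting $x\downarrow\beta$ gives $\beta\ge K_2t^{1/\lambda}$.\qed

\subsection{Proof of Proposition \ref{example}}
Take $u_0=0$, and
\[
c_0=k^{\lambda-1}\ \text{ on }\big(\tfrac1{k+1},\tfrac1k\big),\ k\ge1,\qquad c_0=1\ \text{ on }(1,\infty).
\]
These data are ordered, so Theorem \ref{thm2} provides an ordered solution. By Theorem \ref{thm3}, its interface starts to move in finite time. By Lemma \ref{gap}, at its continuity points $b'$ takes values only in the set $\{0\}\cup\{-\ell k^{\lambda-1}:k\ge1\}$. This set accumulates only at $0$. So $b$ is affine near every $t>0$ outside a countable set. At these times $g=0$, and Section \ref{ordered} gives $c^2/(x-b)\to0$.

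For the Lipschitz example take the same $c_0$ with $\lambda=\frac12$, and $u_0=-\ell c_0$. The data are again ordered, and the preceding argument applies for $t>0$. Now $w_0=0$ and $z_0$ is nonincreasing. We can therefore extend the flow to $-1\le t<0$ as the simple wave
\[
w=0,\qquad z_t+\tfrac{\gamma+1}4zz_x=0,
\]
consisting of constant states and compression waves centered on $t=0$. In this wave the interface stays at $x=0$, and $|z_x|\le4/((\gamma+1)|t|)$. At $t=-1$ the data are Lipschitz, and $c/x\to(\gamma-1)/(\gamma+1)$ as $x\downarrow0$. Taking $t=-1$ as the initial time finishes the proof.\qed

\end{document}
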